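\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\underline\lambda_r}\newcommand{\jj}{\mathbf j}
\DeclareMathOperator{\tr}{trace}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{Optimal global rank tests for time-varying\\ covariance matrices observed under noise}
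\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test whether the $\beta$-H\"older spot covariance matrix $\Sigma(t)$ of a martingale observed under noise has rank at most $r$ on $[0,1]$. Rei\ss\ and Winkelmann found the optimal rate $v_n$ for detecting the eigenvalue $\lambda_{r+1}(\Sigma(t))$ on one short block. We determine the optimal rates of the global problem for all $\beta\in(0,1]$ and $r\ge1$. When the eigenvalue is measured by its integral, the rate is $v_n^{1+\gamma}$, where $\gamma=\frac1{4\beta+1}\wedge\frac{4\beta+1}{4\beta+5}$ under a fixed spectral gap and $\gamma=\frac1{2(r+1)\beta+4r+1}$ without a gap. For $\beta=1/2$ and a gap this improves $n^{-1/3}$ to $n^{-4/9}$. When the eigenvalue is measured by its maximum, the rate is $n^{-\beta/(\beta+2)}$ with a gap and $n^{-\beta/(\beta+2)}(\log n)^{\beta/(\beta+1)}$ without. Upper and lower bounds match up to constants.
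\end{abstract}

\section{Introduction}

The rank of the spot covariance matrix of a continuous price process counts the Brownian factors that drive it. \citet{JP13} test this rank from direct high-frequency observations, and \citet{FP17} do so under microstructure noise. \citet{RW23} view the question as one of signal detection, the signal being the $(r+1)$st eigenvalue, and obtain optimal rates for direct observations. \citet{Steck26} adds a drift to their model. The work closest to ours is \citet{RW26}, which treats noisy observations.

We adopt the model of that paper. For a deterministic function $\Sigma$ with positive semi-definite values in $\R^{d\times d}$ we observe
\begin{equation}\label{EqModel}
dY(t)=X(t)\,dt+\eta n^{-1/2}dW(t),\qquad dX(t)=\Sigma(t)^{1/2}dB(t),\qquad t\in[0,1],
\end{equation}
with independent Brownian motions $B,W$. This is the continuous-time counterpart of $n$ observations of $X$ with errors of variance $\eta^2$ \citep{BHMR14}. Under the null hypothesis $\Sigma$ is $\beta$-H\"older, has rank at most $r$ and satisfies $\lambda_r(\Sigma(t))\ge\gap$, where the spectral gap $\gap$ may be zero. Put
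\begin{equation}\label{Eqvn}
(v_n,m)=\begin{cases}\big(n^{-\beta/(\beta+2)},\ \lceil n^{1/(\beta+2)}\rceil\big),&\gap=0,\\[2pt]
\big(n^{-\beta/(\beta+1)},\ \lceil n^{1/(2\beta+2)}\rceil\big),&\gap>0,\end{cases}
\qquad h_n=1/m.
\end{equation}
The main result of \citet[Cor.~4.3, Thm.~6.1]{RW26} is that $v_n$ is the optimal rate for detecting $\lambda_{r+1}(\Sigma(t))$ on a given block with length of order $h_n$.

Two questions about the whole interval remain. First, their Remark 6.2 suggests that an eigenvalue which persists over many blocks should be detectable at a faster rate, but no such rate is obtained. Secondly, their global test has rate $v_n\log n$. For H\"older alternatives without a gap their Remark 5.3 lowers this to $v_n(\log n)^{2\beta/(\beta+2)}$, while the lower bound is $v_n$. We answer both questions. The optimal rates are as follows.
\begin{center}\renewcommand{\arraystretch}{1.4}
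\begin{tabular}{l|c|c}
signal & $\gap=0$ & $\gap>0$\\\hline
$\int_0^1\lambda_{r+1}(\Sigma(t))\,dt$ & $v_n^{1+\gamma}$, \ $\gamma=\frac1{2(r+1)\beta+4r+1}$ & $v_n^{1+\gamma}$, \ $\gamma=\frac1{4\beta+1}\wedge\frac{4\beta+1}{4\beta+5}$\\
$\max_t\lambda_{r+1}(\Sigma(t))$ & $n^{-\beta/(\beta+2)}(\log n)^{\beta/(\beta+1)}$ & $n^{-\beta/(\beta+2)}$
\end{tabular}
\end{center}

The obstacle to beating $v_n$ is that a rotating eigenspace produces blockwise eigenvalues of size $v_n$ under the null hypothesis. The rotation cannot be estimated more accurately on any one block, but its average effect over many blocks can. We estimate this effect by statistics of degree four and higher, which pair a slowly varying window with pairs of very short ones.

Several ideas come from elsewhere. The sine windows, the perturbation bound under a gap and the revelation of $X$ at block ends in lower bounds follow \citet{RW23,RW26}. Explained variance is estimated by fourth moments in high-dimensional regression by \citet{Dicker14}. Multilinear expansions are truncated along a hyperbolic index set by \citet{Robins08}. Scanning over all intervals is in the spirit of \citet{DS01}, and priors with matching moments are used as in \citet{LNS99} and \citet{CL11}.

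Section \ref{SecBasic} states the main theorem and collects the tools. Section \ref{SecScan} analyses a scan test, and Section \ref{SecInt} constructs the tests for integrated alternatives. Section \ref{SecLB} is devoted to optimality. The longer proofs are in the Appendix.

\section{Basic results}\label{SecBasic}

Throughout, $1\le r<d$, $\beta\in(0,1]$, $L,\eta>0$ and $\gap\ge0$ are fixed and known, $p=r+1$, and $n$ is large. The constants $c,C$ and those hidden in $\lesssim$ and $\thicksim$ depend only on the fixed parameters. We write $\|\cdot\|$ for operator norms, $|\cdot|$ for Euclidean, Hilbert and Hilbert--Schmidt norms, and $\|\xi\|_q=\E[|\xi|^q]^{1/q}$. Symmetric matrices carry the semi-definite order, their eigenvalues are $\lambda_1\ge\lambda_2\ge\cdots$, and $\lambda(t)=\lambda_{r+1}(\Sigma(t))$. The class $C^\beta(L)$ consists of all positive semi-definite $\Sigma$ with $\|\Sigma(t)-\Sigma(s)\|\le L|t-s|^\beta$.

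\begin{definition}
The hypotheses are
\begin{align*}
\HH_0&=\{\Sigma\in C^\beta(L)\,|\,\rank\Sigma(t)\le r,\ \lambda_r(\Sigma(t))\ge\gap\text{ for all }t\},\\
\HH_1^{int}(v)&=\{\Sigma\in C^\beta(L)\,|\,\textstyle\int_0^1\lambda(t)\,dt\ge v\},\qquad
\HH_1^{max}(v)=\{\Sigma\in C^\beta(L)\,|\,\max_t\lambda(t)\ge v\},\\
\HH_1^{\ell}(v)&=\{\Sigma\in L^1\,|\,\lambda\ge v\text{ on some interval of length }\ell\}.
\end{align*}
For one of these families $\HH_1(v)$ let
\[\mathcal R_n(v)=\inf_\varphi\Big(\sup_{\Sigma\in\HH_0}\E_\Sigma[\varphi]+\sup_{\Sigma\in\HH_1(v)}\E_\Sigma[1-\varphi]\Big),\]
the infimum running over all tests. A rate $\rho_n$ is \emph{attained} if $\lim_{R\to\infty}\limsup_n\mathcal R_n(R\rho_n)=0$. It is \emph{optimal} if also $\lim_{c\downarrow0}\liminf_n\mathcal R_n(c\rho_n)=1$.
\end{definition}

No gap and no bound on $\|\Sigma\|$ is imposed under the alternatives. Some regularity is unavoidable in $\HH_1^{int}$, since otherwise all the mass could sit arbitrarily close to $t=1$.

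\begin{theorem}\label{ThmMain}\mbox{}
\begin{enumerate}
\item[(a)] For $\HH_1^{int}$ the rate $v_n^{1+\gamma}$ is optimal, where
\[\gamma=\frac1{2(r+1)\beta+4r+1}\ \text{ if }\gap=0,\qquad \gamma=\frac1{4\beta+1}\wedge\frac{4\beta+1}{4\beta+5}\ \text{ if }\gap>0.\]
\item[(b)] For $\HH_1^{max}$ the optimal rate is $n^{-\beta/(\beta+2)}(\log n)^{\beta/(\beta+1)}$ if $\gap=0$, and $n^{-\beta/(\beta+2)}$ if $\gap>0$.
\item[(c)] For $\HH_1^{\ell}$ with $\ell=\ell_n\in[2h_n,1]$ the rate $v_n(1+h_n\log(n)/\ell)$ is attained, by a test that does not depend on $\ell$. It is optimal if $\gap=0$ and $\ell\le h_n\log n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Proposition \ref{PropScan}, Corollary \ref{CorScan} and Theorems \ref{ThmNoGap} and \ref{ThmGap}. The lower bounds are Theorem \ref{ThmLB}.
\end{proof}

\begin{example}
Let $\beta=1/2$. With a gap, (a) gives $n^{-4/9}$ in place of $v_n=n^{-1/3}$. Without a gap it gives $n^{-(5r+3)/(25r+10)}$ in place of $n^{-1/5}$, so that the exponent depends on the rank. In (b) the factor $(\log n)^{2/5}$ of \citet{RW26} becomes $(\log n)^{1/3}$. For general $\beta$ and $\gap>0$, the exponent $\gamma$ changes its form at $\beta=(\sqrt{17}-1)/8$.
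\end{example}

From now on we rescale time by $m$ and replace $\Sigma$ by $n\eta^{-2}m^{-2}\Sigma(\cdot/m)$. The model becomes $dY=X\,dt+dW$ on $[0,m]$, and $v_n$ corresponds to a size of order one. We call the intervals $[i-1,i]$ \emph{cells}. If $\gap>0$, let $\Lambda\thicksim m^{2\beta}$ be the rescaled gap, and otherwise put $\Lambda=1$. In both cases the rescaled H\"older constant is of order $\sqrt\Lambda$. By Weyl's inequality $\lambda$ is H\"older with the same constant as $\Sigma$. Set
\[K=\lceil m^\gamma\rceil,\qquad u=K^{-\beta}\text{ if }\gap=0,\qquad u=K^{-2\beta}\text{ if }\gap>0.\]
Then $u\thicksim v_n^\gamma$ is the rescaled rate in (a). The definition of $\gamma$ gives
\begin{equation}\label{EqBalance}
K^{4p-3}\thicksim mu^{2p}\ \text{ if }\gap=0,\qquad \Theta:=K(1+K^2/\Lambda)^2\thicksim mu^2\ \text{ if }\gap>0.
\end{equation}

For a Lipschitz function $f$ vanishing at $0$ and $m$ put $S(f)=-\int f'dY=\int f\,dX-\int f'dW$. These vectors are jointly Gaussian and centred, with
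\begin{equation}\label{EqCov}
\Cov(S(f),S(g))=\int fg\,\Sigma+\Big(\int f'g'\Big)I_d.
\end{equation}
They are independent when the supports do not overlap. For $I=[s,s+\delta]$ let $\psi_I(t)=\sqrt{2/\delta}\sin(\pi(t-s)/\delta)\mathbf 1_I(t)$ and $k_I=\psi_I^2$. Then $k_I$ is a probability density, $\int(\psi_I')^2=\pi^2\delta^{-2}$, $\int k_I^2\thicksim\delta^{-1}$ and $\int(k_I')^2\thicksim\delta^{-3}$. Splitting $I$ into $J$ equal intervals $I^1,\dots,I^J$, we define
\[\widehat C_J(I)=\sum_{j=1}^JS(\psi_{I^j})S(\psi_{I^j})^\top.\]

\begin{lemma}\label{LemGauss}\mbox{}
\begin{enumerate}
\item[(a)] If $Q$ is the squared norm of a centred Gaussian vector and $\mu=\E[Q]>0$, then $\E[e^{Q/(4\mu)}]\le\sqrt2$ and $\PP(Q\le\tau\mu)\le\sqrt{e\tau}$ for $\tau>0$.
\item[(b)] A Hilbert space valued polynomial $\Psi$ of degree $k$ in Gaussian variables satisfies $\|\Psi\|_q\le C_{k,q}\|\Psi\|_2$.
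\item[(c)] Let $\Omega=\sum_{j\le J}\xi_j\xi_j^\top$ with independent $\xi_j\sim N(0,C_j)$ and $cI_k\le C_j\le CI_k$. Then $\E[\|\Omega^{-1}\|^q]\lesssim1$ for fixed $J>k-1+2q$. If $J>k+3$ and $\|C_j-I_k\|\le\delta$ with small $\delta$, then $\|(J-k-1)\E[\Omega^{-1}]-I_k\|\lesssim\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product formula for the Laplace transform gives $\E[e^{sQ}]\le(1-2s\mu)^{-1/2}$ for all $s<1/(2\mu)$. Take $s=1/(4\mu)$ and $s=-1/(2\tau\mu)$ to get (a). Part (b) is hypercontractivity \citep[Ch.~5]{Janson97}. For $C_j=I_k$, part (c) states classical properties of the Wishart law \citep[Ch.~3]{Muirhead82}. In general the density of $(\xi_j)$ is at most a constant times an isotropic Gaussian density, which gives the moment bound. In the last claim the $\chi^2$-divergence from the standard Gaussian law is $O(\delta^2)$, and the Cauchy--Schwarz inequality applies.
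\end{proof}

For a fixed integer time $i$, let the columns of $V_0\in\R^{d\times r}$ and $U_0\in\R^{d\times(d-r)}$ be orthonormal eigenvectors of $\Sigma(i)$ for its $r$ largest and $d-r$ smallest eigenvalues.

\begin{lemma}\label{LemPert}
Let $\Sigma$ satisfy the H\"older condition and, if $\gap>0$, let $\lambda_r(\Sigma(i))\ge\Lambda/4$. Then $\|U_0^\top\Sigma(t)U_0\|\lesssim1+\lambda(t)$ for $|t-i|\le4$.
\end{lemma}

\begin{proof}
Let $x=\|U_0^\top\Sigma(t)U_0\|$. H\"older continuity gives $x\le\lambda(t)+C\sqrt\Lambda$, which suffices if $\gap=0$ or $\lambda(t)\ge\Lambda/16$. Otherwise take a unit vector $y$ in the range of $U_0$ with $y^\top\Sigma(t)y=x$. Put $A=V_0^\top\Sigma(t)V_0\ge\frac\Lambda8I_r$ and $b=V_0^\top\Sigma(t)y$, so that $|b|\lesssim\sqrt\Lambda$. The compression of $\Sigma(t)$ to the span of $V_0$ and $y$ dominates $\diag(A/2,\,x-2b^\top A^{-1}b)$. By interlacing, $\lambda(t)\ge(\Lambda/16)\wedge(x-C)$, whence $x\le\lambda(t)+C$.
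\end{proof}

We shall often use that $\tr(P\Sigma(t))\ge\lambda(t)$ for every orthogonal projection $P$ of rank at least $d-r$.

\section{Global test}\label{SecScan}

Let $\hat\lambda_i=\lambda_{r+1}(\widehat C_p([i-1,i]))$. The \emph{scan test} rejects if, for some $M\ge1$, the sum of the $\hat\lambda_i$ over some run of $M$ consecutive cells exceeds $C_0(M+\log m)$.

\begin{proposition}\label{PropScan}
For a suitable $C_0$ the scan test has level at most $1/m$. If $\Sigma\in L^1$ and $\lambda\ge R(1+\log(m)/M)$ on $M$ consecutive cells, then the test accepts with probability $\lesssim R^{-1/2}$.
\end{proposition}

\begin{proof}
Let $S_1,\dots,S_p$ be the vectors forming $\widehat C_p([i-1,i])$. Under $\HH_0$ we have $\hat\lambda_i\le\sum_j|U_0^\top S_j|^2$, whose mean is at most a constant $C_1$ by Lemma \ref{LemPert}. The cells are independent. By Lemma \ref{LemGauss}(a) with $C_0=12C_1$, a given run exceeds its threshold with probability at most $2^{M/2}e^{-3(M+\log m)}\le m^{-3}$. There are at most $m^2$ runs.

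Now let $\lambda\ge v$ on the cell. Denoting by $d_j$ the distance of $S_j$ from the span of the other $r$ vectors, we have
\[\hat\lambda_i=\min_{|y|=1}\Big|\sum_jy_jS_j\Big|^2\ge p^{-1}\min_jd_j^2.\]
Given the other vectors, $d_j^2=|PS_j|^2$ for a projection $P$ of rank at least $d-r$, so its conditional mean is at least $v$. Hence $\PP(\hat\lambda_i<\tau v)\le p\sqrt{ep\tau}$. By Markov's inequality, at least half of the $M$ cells satisfy $\hat\lambda_i\ge\tau v$, except with probability $2p\sqrt{ep\tau}$. Take $v=R(1+\log(m)/M)$ and $\tau=3C_0/R$.
\end{proof}

An interval of original length $\ell\ge2h_n$ contains at least $m\ell/3$ cells. This gives the upper bound in Theorem \ref{ThmMain}(c).

\begin{corollary}\label{CorScan}
Let $\gap=0$. If $\Sigma$ satisfies the H\"older condition and $\max\lambda\ge R(\log m)^{\beta/(\beta+1)}$, then the scan test accepts with probability $\lesssim R^{-1/2}$.
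\end{corollary}

\begin{proof}
For large $R$ we have $\lambda\ge\frac R2(\log m)^{\beta/(\beta+1)}$ on a run of $M=\lceil(\log m)^{1/(\beta+1)}\rceil$ cells around the maximiser. Apply Proposition \ref{PropScan}.
\end{proof}

\section{Power against integrated alternatives and detection rate}\label{SecInt}

\subsection{No spectral gap}

Let first $d=p$. We shall estimate $\int\det\Sigma$, using the mixed discriminant
\[D(A_1,\dots,A_p)=\frac1{p!}\sum_{\rho,\tau}\sgn(\rho)\sgn(\tau)\prod_{l=1}^p(A_l)_{\rho(l),\tau(l)},\]
where $\rho,\tau$ run through the permutations. It is symmetric and multilinear, and $D(A,\dots,A)=\det A$.

Fix $i\in\{1,\dots,m-5\}$. Let $Z=S(f)$ for the trapezoid $f$ which equals one on $[i,i+3]$ and has support $[i-1,i+4]$. For $t\in[i,i+1]$, $l\le p$ and $j\ge0$ put
\[I_{l,j}(t)=t+2^{-j}\big[1+\tfrac{l-1}p,\,1+\tfrac lp\big].\]
Intervals with different $l$ never overlap. For $\jj\in\mathbb N_0^p$, list the intervals $I_{l,j_l}(t)$ by increasing length as $I_{(1)},\dots,I_{(p)}$. With $\hat A_l=S(\psi_{I_{(l)}})S(\psi_{I_{(l)}})^\top-\pi^2|I_{(l)}|^{-2}I_p$ define
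\[\hat D_\jj=\int_i^{i+1}D\big(ZS(k_{I_{(1)}})^\top,\ S(k_{I_{(2)}})Z^\top,\ \hat A_3,\dots,\hat A_p\big)\,dt,\]
and put $\hat D_\jj=0$ if $\jj$ has a negative entry. Let $\bar j$ be the mean of the entries of $\jj$, let $s(\jj)=\max_lj_l-\bar j$, and let $\mathcal J=\{\jj\,|\,\bar j\le\log_2K+s(\jj)/(8p)\}$. This set is finite because $s(\jj)\le p\bar j$. With $J=p+4$ our statistic is
\[T_i=\frac1{\det\widehat C_J([i+4,i+5])}\sum_{\jj\in\mathcal J}\ \sum_{\mathbf e\in\{0,1\}^p}(-1)^{e_1+\dots+e_p}\hat D_{\jj-\mathbf e}.\]

\begin{proposition}\label{PropDet}
Let $\gap=0$, $d=p$, and let $\Sigma$ satisfy the H\"older condition. Then
\[\E[T_i^2]\lesssim mu^{2p},\qquad \E[T_i]\ge c\int_i^{i+1}(\lambda\wedge1)^p-Cu^p.\]
Under $\HH_0$ we have $\E[T_i]\le Cu^p$.
\end{proposition}

\begin{proof} See Appendix \ref{AppDet}. \end{proof}

\begin{theorem}\label{ThmNoGap}
For $\gap=0$ the rate $v_n^{1+\gamma}$ is attained against $\HH_1^{int}$.
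\end{theorem}

\begin{proof}
Let $d=p$. Reject if the scan test rejects or if $\sum_iT_i>\kappa mu^p$. Since $T_i$ and $T_{i'}$ are independent for $|i-i'|\ge6$, the sum has standard deviation $\lesssim mu^p$. By Chebyshev's inequality the level is arbitrarily small for large $\kappa$.

Suppose that $m^{-1}\int_0^m\lambda\ge Ru$. If $\max\lambda\ge\log m$, then the scan test rejects with probability tending to one by Corollary \ref{CorScan}. Otherwise $\lambda\le\lambda\wedge1+(\lambda\wedge1)^p\log m$. With $x=m^{-1}\int_1^{m-4}(\lambda\wedge1)^p$, Jensen's inequality gives
\[Ru\le x^{1/p}+x\log m+5m^{-1}\log m.\]
As $p\ge2$ and $u\thicksim m^{-\beta\gamma}$ with $0<\beta\gamma<1$, this forces $x\ge(Ru/2)^p$ for large $n$. The sum thus has mean at least $(cR^p-C)mu^p$, and Chebyshev's inequality applies again.

For $d>p$, apply this test to every set $\mathcal S$ of $p$ coordinates and reject if one of the tests does. The principal submatrices $\Sigma_{\mathcal S}$ inherit the null hypothesis and the H\"older condition. Moreover, $\Sigma\ge\lambda EE^\top$ for some $E\in\R^{d\times p}$ with orthonormal columns. Its square submatrices satisfy $\lambda_p(E_{\mathcal S}E_{\mathcal S}^\top)\ge\det(E_{\mathcal S})^2$, and $\sum_{\mathcal S}\det(E_{\mathcal S})^2=1$ by the Cauchy--Binet formula. Hence $\lambda\le\sum_{\mathcal S}\lambda_p(\Sigma_{\mathcal S})$, and one of the submatrices belongs to the alternative with $R/\binom dp$ in place of $R$.
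\end{proof}

\subsection{Positive spectral gap}

Now the factor space can be estimated, and we target the trace of a Schur complement. For $1\le i\le m-1$ let $\Phi_i=\psi_{[i-1,i+1]}$, so that $\sum_i\Phi_i^2=1$ on $[1,m-1]$. Choose two \emph{pilot cells} $P_i,P_i'$, namely $[i+2,i+3]$ and $[i+3,i+4]$ if $i\le m-5$, and $[i-3,i-2]$ and $[i-4,i-3]$ otherwise.

Let $J$ be a large constant. Let $V_i$ and $U_i$ hold orthonormal eigenvectors of $\widehat C_J(P_i)$ for its $r$ largest and $d-r$ smallest eigenvalues. Put
\begin{gather*}
Z_i=U_i^\top S(\Phi_i),\qquad \hat A_i=(J-r-1)\big(V_i^\top\widehat C_J(P_i')V_i\big)^{-1},\\
\zeta_i^+(t)=V_i^\top S(k_{[t,t+1/K]}),\qquad \zeta_i^-(t)=V_i^\top S(k_{[t-1/K,t]}),
\end{gather*}
and for $2\le i\le m-2$ define
\begin{equation}\label{EqTgap}
T_i=|Z_i|^2\Big(1-\frac12\int_{i-1}^{i+1}\zeta_i^+(t)^\top\hat A_i\,\zeta_i^-(t)\,dt\Big)-(d-r)\frac{\pi^2}4.
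\end{equation}
The integral in \eqref{EqTgap} is centred for every $\Sigma$, because $\zeta_i^+$ and $\zeta_i^-$ use disjoint windows. Its covariance with $|Z_i|^2$ removes the part of $|Z_i|^2$ which the factors explain at resolution $1/K$.

Let $\eps=\beta\gamma/5$, $J_m=\lceil m^{\beta/2}\rceil$ and $\delta_0=m^{-\beta/(\beta+2)}$. Given $\kappa>0$, we reject $\HH_0$ if one of the following occurs:
\begin{enumerate}
\item[(i)] $\lambda_r(J_m^{-1}\widehat C_{J_m}([i-1,i]))<\Lambda/2$ for some $i$;
\item[(ii)] $\max_i|Z_i|^2>m^\eps$;
\item[(iii)] $\sum_iT_i>\kappa mu$;
\item[(iv)] for some $\delta=2^j\delta_0\le2$ with $j\ge0$, one of $\delta^2|U_1^\top S(\psi_{[0,\delta]})|^2$ and $\delta^2|U_{m-1}^\top S(\psi_{[m-\delta,m]})|^2$ exceeds $\kappa2^j$.
\end{enumerate}
The rate in (a) comes from (iii). Rules (i) and (ii) dispose of alternatives without a gap or with high peaks, and (iv) is needed only for $\HH_1^{max}$.

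\begin{theorem}\label{ThmGap}
For $\gap>0$ and large $\kappa$ these tests attain the rate $v_n^{1+\gamma}$ against $\HH_1^{int}$ and the rate $n^{-\beta/(\beta+2)}$ against $\HH_1^{max}$.
\end{theorem}

\begin{proof} See Appendix \ref{AppGap}. \end{proof}

\section{Optimality of the detection rates}\label{SecLB}

\begin{theorem}\label{ThmLB}
Each rate $\rho_n$ called optimal in Theorem \ref{ThmMain} satisfies $\lim_{c\downarrow0}\liminf_n\mathcal R_n(c\rho_n)=1$.
\end{theorem}

\begin{proof} See Appendices \ref{AppCell}--\ref{AppLBGap}. \end{proof}

For integrated alternatives the priors act on two scales. In one half of each cell a \emph{mask}, common to both hypotheses, blurs the increment of $X$. In the other half $\Sigma$ fluctuates on intervals with length of order $1/K$. Without a gap we match all moments of these fluctuations which cannot see a determinant of order $r+1$. This explains why the rate depends on $r$. With a gap, the least favourable alternative for $\HH_1^{max}$ sits at an end of the interval, which explains why there is no logarithm.

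\begin{remark}
Some questions are not settled here. \citet{RW26} let $L$ and $\gap$ vary with $n$, whereas we keep them fixed, so we do not describe the transition between the two values of $\gamma$ as $\gap\to0$. In Theorem \ref{ThmMain}(c) we claim no optimality for $\gap>0$ or for long windows. Our constants are not optimised, and we do not consider adaptation to $\beta$.
\end{remark}

\appendix
\section{Further results and proofs}

\subsection{Proof of Proposition \ref{PropDet}}\label{AppDet}

Put $G=I_p+\Sigma(i)$. H\"older continuity gives $cG\le I_p+\Sigma(t)\le CG$ on $[i-1,i+5]$. Replacing each $A_l$ by $MA_lM^\top$ multiplies $D$ by $\det(M)^2$, so
\begin{equation}\label{EqDbound}
|D(A_1,\dots,A_p)|\lesssim\det G\,\prod_l|G^{-1/2}A_lG^{-1/2}|.
\end{equation}

\emph{Mean of $\hat D_\jj$.} Let $A_l=\int k_{I_{(l)}}\Sigma$, $\zeta=S(k_{I_{(1)}})$ and $\zeta'=S(k_{I_{(2)}})$. Since $f=1$ on all the intervals, \eqref{EqCov} gives $\Cov(Z,\zeta)=A_1$ and $\Cov(Z,\zeta')=A_2$. The variables $\zeta,\zeta',\hat A_3,\dots,\hat A_p$ are independent, and $\E[\hat A_l]=A_l$. In Wick's formula $\zeta$ and $\zeta'$ must therefore be paired with the two factors $Z$. The two ways of doing so give
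\[(A_1)_{\rho(1),\tau(1)}(A_2)_{\rho(2),\tau(2)}+(A_2)_{\rho(1),\rho(2)}(A_1)_{\tau(1),\tau(2)}.\]
The second term is symmetric in $\rho(1),\rho(2)$ and cancels in $D$. With $\Sigma_{l,j}(t)=\int k_{I_{l,j}(t)}\Sigma$ we obtain
\[\E[\hat D_\jj]=\int_i^{i+1}D(\Sigma_{1,j_1},\dots,\Sigma_{p,j_p})\,dt.\]

\emph{Second moment of $\hat D_\jj$.} Normalise by $G^{-1/2}$ as in \eqref{EqDbound}. Then the moments of $Z$, $S(k_I)$ and $\hat A_l$ are of order at most $1$, $|I|^{-3/2}$ and $|I_{(l)}|^{-2}$, respectively. Let $\mathcal T(t)$ be the tensor product of the normalised $\zeta,\zeta',\hat A_3,\dots,\hat A_p$, and let $j_{(1)}\ge\dots\ge j_{(p)}$ be the ordered entries of $\jj$.

If $t'\ge t+2^{1-j_{(1)}}$, then the centred factor $\zeta(t)$ is independent of all other factors of $\mathcal T(t)$ and $\mathcal T(t')$. Hence $\E\langle\mathcal T(t),\mathcal T(t')\rangle=0$, and
\[\Big\|\int_i^{i+1}\mathcal T\Big\|_2^2\lesssim2^{b(\jj)},\qquad b(\jj)=2j_{(1)}+3j_{(2)}+4\sum_{l\ge3}j_{(l)}.\]
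H\"older's inequality and Lemma \ref{LemGauss}(b) yield $\|\hat D_\jj\|_2\lesssim2^{b(\jj)/2}\det G$. The function $b$ increases in each entry, and $j_{(1)}+j_{(2)}\ge2\bar j$ implies
\[b(\jj)=4p\bar j-2j_{(1)}-j_{(2)}\le(4p-3)\bar j-s(\jj).\]

\emph{Summation.} Let $\hat D$ be the double sum in $T_i$. The numbers $\bar j$ and $s=s(\jj)$ lie in $p^{-1}\mathbb N_0$, and given both there are $\lesssim(1+s)^p$ indices $\jj$. Summing geometric series over $\bar j$ gives
\[\frac{\|\hat D\|_2}{\det G}\lesssim\sum_s(1+s)^pK^{(4p-3)/2}\,2^{(4p-3)s/(16p)-s/2}\lesssim K^{(4p-3)/2}.\]
Put $\Delta_{l,j}=\Sigma_{l,j}-\Sigma_{l,j-1}$ with $\Sigma_{l,-1}=0$. Then $\sum_j\Delta_{l,j}=\Sigma$ and $|G^{-1/2}\Delta_{l,j}G^{-1/2}|\lesssim2^{-j\beta}$. By multilinearity $\E[\hat D]$ is the sum over $\mathcal J$ of $\int D(\Delta_{1,j_1},\dots,\Delta_{p,j_p})$, while the sum over all $\jj$ equals $\int\det\Sigma$. Thus
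\[\frac1{\det G}\Big|\E[\hat D]-\int_i^{i+1}\det\Sigma\Big|\lesssim\sum_{\jj\notin\mathcal J}2^{-p\beta\bar j}\lesssim\sum_s(1+s)^pK^{-p\beta}2^{-\beta s/8}\lesssim u^p.\]

The denominator of $T_i$ is independent of $\hat D$ and equals $\det G\det\Omega$, with $\Omega$ as in Lemma \ref{LemGauss}(c). We have $\E[(\det\Omega)^{-2}]\lesssim1$, by the same density comparison and because a standard Wishart determinant is a product of independent $\chi^2$-variables with at least $J-p+1=5$ degrees of freedom. Also $\E[(\det\Omega)^{-1}]\ge1/\E[\det\Omega]\gtrsim1$. Finally, $\det\Sigma=0$ under $\HH_0$, and in general
\[\frac{\det\Sigma(t)}{\det G}\gtrsim\prod_l\frac{\lambda_l(\Sigma(t))}{1+\lambda_l(\Sigma(t))}\gtrsim(\lambda(t)\wedge1)^p.\]
Together with \eqref{EqBalance} this proves the proposition.\qed

\subsection{Proof of Theorem \ref{ThmGap}}\label{AppGap}

The two candidates for $\gamma$ have product less than $1/4$, so $\gamma<1/2$. Also $\beta\gamma\le1/5$. Consequently
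\begin{equation}\label{EqExp}
\Lambda^{-1/2}\lesssim u,\qquad mu\gtrsim m^{3/5},\qquad m^{2\eps}u\to0,\qquad 2\eps\le\tfrac2{25}\wedge\tfrac\beta5.
\end{equation}
Put $w_i=\int\Phi_i^2\lambda$ and $w_i^*=\sum_{|l-i|\le4}w_l$. Fix $q=\lceil2/\eps\rceil$ and $J>r+4q$.

\emph{Step 1: rule (i).} Let $G=\Sigma(i)+\Lambda I_d$. The vectors forming $\widehat C=\widehat C_{J_m}([i-1,i])$ are independent, with covariances $\Sigma(i)+O(\sqrt\Lambda)$. By Bernstein's inequality for each entry and a union bound,
\[\max_i\|G^{-1/2}(J_m^{-1}\widehat C-\Sigma(i))G^{-1/2}\|\to0\]
in probability, uniformly in $\Sigma$. Hence $\lambda_r(J_m^{-1}\widehat C)+\Lambda=(1+o_P(1))(\lambda_r(\Sigma(i))+\Lambda)$. So (i) has vanishing probability under $\HH_0$, and probability tending to one if some $\lambda_r(\Sigma(i))<\Lambda/4$. In Steps 2--5 we may assume $\lambda_r(\Sigma(i))\ge\Lambda/4$ for all $i$.

\emph{Step 2: the pilot subspace.} Fix $i$ and write $U=U_i$, $V=V_i$. Decompose $U=V_0E_1+U_0E_2$, and put $A_0=V_0^\top\Sigma(i)V_0$ and $\Xi_i=\tr(E_1^\top A_0E_1)$. Write $\widehat C_J(P_i)=\mathbf S\mathbf S^\top$ with $\mathbf S\in\R^{d\times J}$.

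The choice of $U$ gives $|\mathbf S^\top U|\le|\mathbf S^\top U_0|$, and $\|E_2\|\le1$. Hence $|\mathbf S^\top V_0E_1|\le2|\mathbf S^\top U_0|$, which implies
\[\Xi_i\le4\|\Omega^{-1}\|\,|\mathbf S^\top U_0|^2,\qquad \Omega=A_0^{-1/2}V_0^\top\mathbf S\mathbf S^\top V_0A_0^{-1/2}.\]
The summands of $\Omega$ come from vectors with covariance $I_r+O(\Lambda^{-1/2})$. Lemma \ref{LemPert} gives $\E|\mathbf S^\top U_0|^2\lesssim1+w_i^*$. By Lemma \ref{LemGauss}(b,c), and by Lemma \ref{LemPert} once more,
\begin{equation}\label{EqPilot}
\|\Xi_i\|_q\lesssim1+w_i^*,\qquad \tr(U^\top\Sigma(t)U)\lesssim1+\Xi_i+\lambda(t)\quad\text{for }|t-i|\le4.
\end{equation}
On the event $\mathcal E_i=\{\Xi_i\le\Lambda/8\}$ we have $\|E_1\|^2\le1/2$. Since $V_0^\top VV^\top V_0=I_r-E_1E_1^\top$, it follows that
\[\Gamma_0:=V^\top\Sigma(i)V\ge\tfrac\Lambda8I_r\quad\text{on }\mathcal E_i.\]

\emph{Step 3: rule (ii).} Under $\HH_0$, \eqref{EqPilot} gives $\E|Z_i|^{2q}\lesssim1$, so (ii) has probability $\lesssim m^{1-q\eps}\to0$. For any $\Sigma$, the mean of $|Z_i|^2$ given the pilot is at least $w_i$. If some $w_i>m^{2\eps}$, then (ii) occurs with probability tending to one by Lemma \ref{LemGauss}(a). In Steps 4 and 5 we may thus assume $\max_iw_i\le m^{2\eps}$. Then $\PP(\mathcal E_i^c)\lesssim m^{-\beta q}\le m^{-2}$, and we may replace $T_i$ by $T_i^\circ=T_i\mathbf 1_{\mathcal E_i}$.

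\emph{Step 4: moments of $T_i^\circ$.} Condition on $P_i$ and work on $\mathcal E_i$. Put
\[\Gamma=V^\top\Sigma V,\qquad b=V^\top\Sigma U,\qquad N=U^\top\Sigma U,\qquad \bar A=\E[\hat A_i\,|\,U,V].\]
By H\"older continuity and Lemma \ref{LemGauss}(c), both $\bar A$ and $\Gamma(t)^{-1}$, for $|t-i|\le2$, have the form $\Gamma_0^{-1/2}(I_r+O(\Lambda^{-1/2}))\Gamma_0^{-1/2}$.

Since $V^\top U=0$, the noise does not contribute to $c^\pm(t)=\Cov(\zeta_i^\pm(t),Z_i)$. With $k=k_{[0,1/K]}$ we therefore have $c^\pm(t)=\int k(x)(\Phi_ib)(t\pm x)\,dx$. One of $c^\pm(t)$ vanishes when $|t-i|\ge1$. Wick's formula gives
\[\E\big[|Z_i|^2(\zeta_i^+)^\top\hat A_i\zeta_i^-\,\big|\,U,V\big]=2\tr\big((c^+)^\top\bar Ac^-\big).\]
Put $g=\Phi_i\bar A^{1/2}b$, extended by zero to $\R$. Polarisation in $L^2(\R)$ yields
\begin{align*}
\E[T_i\,|\,U,V]&=\int\Phi_i^2\tr(N-b^\top\bar Ab)+\mathcal B,\\
\mathcal B&=\frac12\iint k(x)k(y)\,|g(\cdot+x)-g(\cdot-y)|_{L^2}^2\,dx\,dy\ \ge0.
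\end{align*}
Replacing $\bar A$ by $\Gamma^{-1}$ in the trace changes it by $O(\Lambda^{-1/2})\tr N$, because $b^\top\Gamma^{-1}b\le N$. The matrix $\Sigma$ is the sum of a matrix of rank $r$ and the Schur complement $N-b^\top\Gamma^{-1}b$. The trace of this complement is therefore at least $\lambda$, and it vanishes under $\HH_0$.

Under $\HH_0$ we also have $|\bar A^{1/2}b|^2\lesssim1+\Xi_i$ and $|\bar A^{1/2}(b(t)-b(s))|\lesssim|t-s|^\beta$, whence $\mathcal B\lesssim(1+\Xi_i)K^{-2\beta}$. With \eqref{EqExp} and \eqref{EqPilot} we conclude
\begin{equation}\label{EqMean}
\E[T_i^\circ]\ge\PP(\mathcal E_i)w_i-Cu(1+w_i^*),\qquad \E[T_i^\circ]\le Cu\ \text{ under }\HH_0.
\end{equation}

Now condition on both pilots. We have $\Cov(\zeta_i^\pm(t))\lesssim K(1+K^2/\Lambda)\Gamma_0$. The integrand in \eqref{EqTgap} is centred, and its values at distance $2/K$ or more are independent. The integral thus has second moment $\lesssim\Theta\|\Gamma_0^{1/2}\hat A_i\Gamma_0^{1/2}\|^2$. By the Cauchy--Schwarz inequality, Lemma \ref{LemGauss}(b,c), \eqref{EqPilot} and \eqref{EqBalance},
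\begin{equation}\label{EqVar}
\E[(T_i^\circ)^2]\lesssim\Theta(1+w_i^*)^2\lesssim mu^2(1+w_i^*)^2.
\end{equation}

\emph{Step 5: rule (iii).} The variables $T_i^\circ$ and $T_{i'}^\circ$ are independent for $|i-i'|\ge8$. Under $\HH_0$ their sum has mean at most $Cmu$ and standard deviation $\lesssim mu$. So (iii) has small probability for large $\kappa$.

Suppose that $\int_0^m\lambda\ge Rmu$. We first bound the contribution of the two end cells. On $[0,1]$ we have $\Phi_1(t)\ge t$. With $\delta=m^{-1/4}$, H\"older continuity gives
\[\int_0^1\lambda\le2\int_\delta^1\lambda+C\sqrt\Lambda\,\delta^{1+\beta}\lesssim\delta^{-2}w_1+m^{(3\beta-1)/4}\lesssim m^{1/2+2\eps}=o(mu).\]
The same holds on $[m-1,m]$. Hence $w:=\sum_{i=2}^{m-2}w_i\ge Rmu/2$. By \eqref{EqMean} the sum of the $T_i^\circ$ has mean at least $w/2-Cmu$. By \eqref{EqVar} and \eqref{EqExp} its variance is
\[\lesssim mu^2(m+m^{2\eps}w)\lesssim(R^{-2}+o(1))w^2.\]
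Chebyshev's inequality proves the claim for $\HH_1^{int}$.

\emph{Step 6: rule (iv).} Under $\HH_0$ the statistics in (iv) have bounded means by \eqref{EqPilot}. So (iv) has probability $\lesssim\sum_j(\kappa2^j)^{-1}\lesssim1/\kappa$.

The rate $n^{-\beta/(\beta+2)}$ rescales to $\delta_0^{-2}\thicksim\sqrt\Lambda\,\delta_0^\beta$. If $\max\lambda\ge R\delta_0^{-2}$ with $R$ large, then $\lambda\ge R\delta_0^{-2}/2$ on some interval $I=[s,s+\delta_0]\subset[\delta_0,m-\delta_0]$. If $I\subset[1/8,m-1/8]$, then some $w_i\gtrsim R/\delta_0\gg m^{2\eps}$, and (ii) applies by Step 3.

Otherwise, by symmetry, $s\le1/4$. Choose $\delta=2^j\delta_0\in[4s,8s)$. Then $I\subset[\delta/8,\delta/2]$, where $\psi_{[0,\delta]}^2\gtrsim1/\delta$. Given the pilot, the statistic in (iv) has mean $\gtrsim R\delta/\delta_0=R2^j$. By Lemma \ref{LemGauss}(a) it stays below $\kappa2^j$ with probability $\lesssim\sqrt{\kappa/R}$.\qed

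\subsection{Reduction to one cell}\label{AppCell}

In the lower bounds we take $X(0)=0$ and set unused coordinates to zero. The constant $c$ is small, and the hidden constants do not depend on it. Revealing additional variables can only lower the risk. We reveal $X(1),\dots,X(m)$, which makes the cells independent for a fixed $\Sigma$, and also for priors that are independent across cells.

On the cell $[0,1]$, after further variables have been revealed and subtracted, the relevant $k$ coordinates of $X$ will have the form
\[x(t)+F(t)\theta.\]
Here $F$ is a known bounded matrix function, $F(1)$ is invertible, and $\theta\in\R^k$ is independent of $x$. The law of $\theta$ will be standard Gaussian or, for $k=1$, have density proportional to $\exp(-1/(1-\theta^2))$ on $(-1,1)$.

Identify $x$ with $(x,x(1))\in H=L^2([0,1];\R^k)\oplus\R^k$. Subtracting $FF(1)^{-1}X(1)$ from the observed path shows that the data on the cell are equivalent to
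\begin{equation}\label{EqShift}
(\dot W,\theta)+\mathcal Mx,\qquad \mathcal Mx=\big(x-FF(1)^{-1}x(1),\ F(1)^{-1}x(1)\big).
\end{equation}

\begin{lemma}\label{LemHell}
Fix $N\ge2$. For two laws of $x$, with expectations $\E_0$ and $\E_1$, the squared Hellinger distance between the laws of \eqref{EqShift} is at most
\[C_N(1+\|\mathcal M\|)^{2N}\Big(\sum_{j<N}\big|\E_1[x^{\otimes j}]-\E_0[x^{\otimes j}]\big|^2+\E_0|x|^N+\E_1|x|^N\Big).\]
\end{lemma}

\begin{proof}
Replacing $x$ by $\mathcal Mx$, we may ignore $\mathcal M$. We may also assume $\delta_i^N:=\E_i|x|^N\le1$. Let $f_x$ be the density of $(\dot W,\theta)+x$ with respect to the product of Wiener and Lebesgue measure.

The $j$th derivative of $s\mapsto f_{sx}$ at zero is $f_0\,\mathsf s_j(x^{\otimes j})$. Here $\mathsf s_j$ is linear, and it is a sum of products of multiple Wiener integrals with quotients of a derivative of the density of $\theta$ by that density. These quotients have all moments. By Lemma \ref{LemGauss}(b), $\|\mathsf s_j(M)\|_q\lesssim|M|$ under $f_0$ for every tensor $M$ and each fixed $q$. By shift invariance, the $L^1$-norm of the $N$th derivative does not depend on $s$ and is $\lesssim|x|^N$.

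Taylor's formula thus gives the mixture densities
\[\bar f_i=f_0(1+q_i)+\varrho_i,\qquad q_i=\sum_{1\le j<N}\frac{\mathsf s_j(\E_i[x^{\otimes j}])}{j!},\qquad \int|\varrho_i|\lesssim\delta_i^N,\qquad\|q_i\|_N\lesssim\delta_i.\]
Where $|q_0|\vee|q_1|\le1/2$, we have $(\bar f_1^{1/2}-\bar f_0^{1/2})^2\lesssim f_0(q_1-q_0)^2+|\varrho_0|+|\varrho_1|$. Elsewhere $\bar f_0+\bar f_1\lesssim f_0(|q_0|^N+|q_1|^N)+|\varrho_0|+|\varrho_1|$. Integration gives the result.
\end{proof}

Below, $\chi_1,\chi_2,\dots$ denote finitely many fixed Lipschitz bumps, translates of each other, with disjoint supports in $[1/2,1]$. Split $[0,1/2]$ into $K$ equal intervals $I_1,\dots,I_K$, and put
\[g_k(t)=\sin(4\pi Kt)\mathbf 1_{I_k}(t),\qquad a=cK^{-\beta}.\]
Note that $\int g_k=0$. Fix $N>2/(\beta\gamma)$, so that $a^{N/2}=o(1/m)$.

\subsection{Lower bounds without a spectral gap}

We use $p$ coordinates. The mask is $\Sigma^\circ=c_0\sum_{l\le p}\chi_l^2e_le_l^\top$, extended periodically. It has rank at most one, and for a small fixed $c_0$ it uses at most half of the H\"older constant. On a cell the corresponding Gaussian process is the sum of $F(t)\theta$, with $\theta$ its standardised terminal value, and an independent bridge, which we reveal. Adding a further matrix function to $\Sigma^\circ$ adds an independent process $x$. We are thus in the situation of \eqref{EqShift}, with Gaussian $\theta$ and $\|\mathcal M\|\lesssim1$.

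\emph{The alternatives $\HH_1^\ell$ and $\HH_1^{max}$.} Let $M=\lceil m\ell\rceil$ in the first case and $M=\lceil(\log m)^{1/(\beta+1)}\rceil$ in the second, and put $v=c\log(m)/M$. Let $\chi$ be the trapezoid with support $[0,3]$ and value one on $[1,2]$. We test $\Sigma^\circ$ against
\[\Sigma_k=\Sigma^\circ+v\,\chi(\cdot/M-3k)I_p,\qquad 0\le k<\nu:=\lfloor m/(3M)\rfloor.\]
Each $\Sigma_k$ has $\lambda\ge v$ on $M$ consecutive cells. In the second case the bump has H\"older constant $\lesssim vM^{-\beta}\le c$. Hence $\Sigma_k$ belongs to the respective alternative, and $v$ is of the order of $c$ times the claimed rate.

By convexity, the Kullback--Leibler divergence of $\Sigma_k$ from $\Sigma^\circ$ is at most $\frac12\E|\mathcal Mx|^2\lesssim v$ per cell, and thus $\lesssim c\log m$ in total. The likelihood ratio $\mathcal L_k$ therefore satisfies
\[\E_{\Sigma_k}[\log_+\mathcal L_k]\le Cc\log m+1,\qquad \PP_{\Sigma_k}(\mathcal L_k>\sqrt\nu)\lesssim c+o(1).\]
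Under $\Sigma^\circ$ the $\mathcal L_k$ are independent. Truncating them at $\sqrt\nu$ and bounding the variance gives
\[\E_{\Sigma^\circ}\Big|\nu^{-1}\sum_k\mathcal L_k-1\Big|\le2\max_k\PP_{\Sigma_k}(\mathcal L_k>\sqrt\nu)+\nu^{-1/4}\lesssim c+o(1).\]
This proves both lower bounds.

\emph{The alternative $\HH_1^{int}$.} We need an algebraic lemma, whose proof uses the inner product of \citet{Fischer18}. For a polynomial $P$ on the symmetric $p\times p$ matrices, let $P(\partial)$ be the differential operator with $P(\partial)e^{\tr(MA)}=P(M)e^{\tr(MA)}$ for symmetric $M$, the derivatives acting on $A$. Let $\mathcal P$ be the space of polynomials of degree at most $N$ with $\det(\partial)P=0$.

\begin{lemma}\label{LemPriors}
There are finitely supported probability measures $\nu_0,\nu_1$ on $\{0\le A\le I_p\}$ which agree on $\mathcal P$, such that $\nu_0$ charges only singular matrices and $\nu_1(\{I_p\})>0$.
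\end{lemma}

\begin{proof}
Suppose that $P\in\mathcal P$ vanishes at all singular $A$ with $0\le A\le I_p$. Let $A'$ be the upper left minor of order $p-1$. Division with respect to the variable $A_{pp}$ gives $(\det A')^kP=Q\det A+Q'$ for some $k$, with $Q'$ free of $A_{pp}$. The remainder $Q'$ vanishes on an open set, so $Q'=0$. Since the symmetric determinant is irreducible, $P=\tilde Q\det$ for a polynomial $\tilde Q$. Then
\[(P(\partial)P)(0)=(\tilde Q(\partial)\det(\partial)P)(0)=0.\]
In orthonormal coordinates the left-hand side is a positively weighted sum of the squared coefficients of $P$. Hence $P=0$.

The evaluations at these singular matrices therefore span the dual of $\mathcal P$. In particular $P(I_p)=\sum_lc_lP(A_l)$ on $\mathcal P$ for finitely many singular $A_l$, and $\sum_lc_l=1$ because $1\in\mathcal P$. Normalise $\sum_lc_l^+\delta_{A_l}$ and $\delta_{I_p}+\sum_lc_l^-\delta_{A_l}$, which have the same mass.
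\end{proof}

On each cell let $\Sigma=\Sigma^\circ+a\sum_kg_k^2A_k$, with all $A_k$ drawn independently from $\nu_0$ or from $\nu_1$. For small $c$ the H\"older condition holds. The first prior is supported on $\HH_0$. Under the second, $m^{-1}\int\lambda\ge a\nu_1(\{I_p\})/8\thicksim cu$ with probability tending to one.

The process $x$ is a sum of independent terms $x_k(t)=\sqrt a\int_0^tg_kA_k^{1/2}dB$. In $H$ split $x_k=y_k+z_k$, where $y_k$ is the path restricted to $I_k$. Then $z_k$ is a fixed linear function of the total increment $R_k=x_k(1)$. For every fixed $q$,
\begin{equation}\label{EqLegs}
\|y_k\|_q\lesssim\sqrt a\,K^{-1},\qquad \|z_k\|_q\lesssim\sqrt a\,K^{-1/2}.
\end{equation}

We claim that a mixed moment of order $j<N$, with $b$ factors $y_k$ and $j-b$ factors $z_k$, is the same under both priors unless $j\ge2p$ and $b\ge2p-2$. By polarisation it suffices to consider
\[\E\Big[\langle\omega,R_k\rangle^{j-b}\prod_{l\le b}\langle\omega_l,x_k(t_l)\rangle\,\Big|\,A_k=A\Big],\qquad\omega,\omega_l\in\R^p.\]
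By Wick's formula this is zero or a linear combination of products of $j/2$ forms $v^\top Av'$, in which each $\omega_l$ is used once and all other vectors equal $\omega$. If $j<2p$, then $\det(\partial)$ annihilates it for reasons of degree.

In general, $\det(\partial)$ selects $p$ of the forms and replaces them by a linear combination of products $\det(v_1,\dots,v_p)\det(v_1',\dots,v_p')$ of their $2p$ vectors. Such a product vanishes if $\omega$ occurs three times, which is the case whenever $b<2p-2$. So the conditional moment lies in $\mathcal P$, and the claim follows from Lemma \ref{LemPriors}.

A mixed cumulant is a polynomial in mixed moments with no more factors of either type, so the claim also holds for cumulants. By \eqref{EqLegs}, the remaining cumulant tensors have norm
\[\lesssim a^{j/2}K^{-j/2-b/2}\le a^pK^{-(2p-1)}.\]
Cumulants add over $k$. For a fixed pattern of factors with $b\ge1$, the tensors belonging to different $k$ are orthogonal, because the $y_k$ have disjoint supports. Hence the cumulants of $x$ of order less than $N$ differ between the priors by $\lesssim\sqrt K\,a^pK^{-(2p-1)}$.

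These cumulants are bounded, so the same estimate holds for the moments. Moreover $\E_i|x|^N\lesssim a^{N/2}$. By Lemma \ref{LemHell} and \eqref{EqBalance}, the squared Hellinger distance on one cell is
\[\lesssim a^{2p}K^{-(4p-3)}+a^{N/2}\lesssim(c^{2p}+o(1))/m.\]
Summing over the $m$ cells proves the lower bound.\qed

\subsection{Lower bounds with a spectral gap}\label{AppLBGap}

\emph{The alternative $\HH_1^{max}$.} In the original units compare $\Sigma_0=\diag(\gap I_r,0)$ with $\Sigma_0+L(t-1+\delta)_+^\beta e_pe_p^\top$. By convexity the Kullback--Leibler divergence is at most
\[\frac n{2\eta^2}\int_0^1\E[X_p(t)^2]\,dt\le nL\eta^{-2}\delta^{\beta+2}.\]
The choice $\delta=cn^{-1/(\beta+2)}$ proves the bound.

\emph{The alternative $\HH_1^{int}$.} It suffices to treat $d=2$, $r=1$, since $r-1$ independent coordinates of variance $\Lambda$ can be added. On each cell draw independent random signs $\sigma_k$ and independent $\theta_1,\dots,\theta_{4N+1}$ with the compactly supported density of Appendix \ref{AppCell}. Put $f^\circ=c_0\sum_l\theta_l\chi_l$ and $dX_1=\sqrt\Lambda\,dB_1$. The two priors are given by
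\[dX_2=\Big(f^\circ+a\sum_k\sigma_kg_k\Big)dB_1\qquad\text{and}\qquad dX_2=f^\circ dB_1+a\sum_kg_k\,dB_2.\]
For small $c_0$ and $c$ both satisfy the H\"older condition. The first is supported on $\HH_0$. Under the second, $m^{-1}\int\lambda=a^2/4\thicksim c^2u$.

Reveal $B_1$ on $[1/2,1]$. Let $l^*$ maximise $|\int\chi_l\,dB_1|$, and reveal all $\theta_l$ with $l\ne l^*$. For the second coordinate this gives \eqref{EqShift} with $\theta=\theta_{l^*}$ and $F(t)=c_0\int_0^t\chi_{l^*}dB_1$. Since $\PP(|F(1)|\le\delta)\lesssim\delta^{4N+1}$ and $\sup|F|$ has all moments, $\E[\|\mathcal M\|^{2N}]\lesssim1$. The operator $\mathcal M$ is independent of everything on $[0,1/2]$.

What is known about $B_1$ on $[0,1/2]$ is the $\sigma$-field $\mathcal G$ generated by $B_1(1/2)$ and by $Y_1$ on $[0,1/2]$. All variables we condition on have the same law under both priors. We may therefore apply Lemma \ref{LemHell} conditionally and take expectations. The squared Hellinger distance on one cell is then
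\begin{equation}\label{EqHellGap}
\lesssim\sum_{j<N}\E\big|\E_0[x^{\otimes j}\,|\,\mathcal G]-\E_1[x^{\otimes j}]\big|^2+a^N.
\end{equation}

Let $\omega_0=\sqrt2$ and $\omega_l(t)=2\cos(2\pi lt)$, $l\ge1$, be the cosine basis of $L^2([0,1/2])$, and put $\xi_l=\int\omega_l\,dB_1$. Expanding the Brownian bridge in sines shows that $\mathcal G$ consists of $\xi_0$ and of observations of $\sqrt\Lambda\,\xi_l/(2\pi l)$, $l\ge1$, with independent standard Gaussian errors. The squared correlation of $\xi_l$ with its observation is $\pi_l=\Lambda/(\Lambda+4\pi^2l^2)$. Let $\Pi$ be the operator with $\Pi\omega_l=\pi_l\omega_l$.

Define $\mathcal L_kf=a(\int_0^\cdot g_kf,\int g_kf)\in H$ and $\mathcal L_\sigma=\sum_k\sigma_k\mathcal L_k$. Under the null prior $x=\sum_l\xi_l\mathcal L_\sigma\omega_l=:\mathcal L_\sigma\xi$. Given $\sigma$, this is Gaussian with covariance $\sum_k\mathcal L_k\mathcal L_k^*$, which is also the law of $x$ under the alternative. With $\Psi(\xi)=\E_\sigma[(\mathcal L_\sigma\xi)^{\otimes j}]$, the $j$th term of \eqref{EqHellGap} thus equals $\E|\E[\Psi|\mathcal G]-\E[\Psi]|^2$.

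For odd $j$ we have $\Psi=0$. For even $j$, $\Psi$ is an even polynomial. Expanding it in orthonormal Hermite polynomials with coefficients $\Psi_\alpha$, we find
\[\E\big|\E[\Psi|\mathcal G]-\E[\Psi]\big|^2=\sum_{|\alpha|\ge2}|\Psi_\alpha|^2\prod_l\pi_l^{\alpha_l}\le\sum_{l,l'}\pi_l\pi_{l'}\E|\partial_l\partial_{l'}\Psi|^2,\]
because all $\pi_l\le1$. The derivative $\partial_l\partial_{l'}\Psi$ is $j(j-1)$ times the symmetrisation of
\[\E_\sigma\big[(\mathcal L_\sigma\xi)^{\otimes(j-2)}\otimes\mathcal L_\sigma\omega_l\otimes\mathcal L_\sigma\omega_{l'}\big],\]
and symmetrisation does not increase the norm. Let $\sigma'$ be an independent copy of $\sigma$ and put $\tau_{kk'}=\tr(\mathcal L_k\Pi\mathcal L_{k'}^*)$. The last sum is then at most
\[j^4\,\E\big[\langle\mathcal L_\sigma\xi,\mathcal L_{\sigma'}\xi\rangle^{j-2}(\sigma^\top\tau\sigma')^2\big]\lesssim\E[(\sigma^\top\tau\sigma')^2]=|\tau|^2\le K\|\tau\|^2.\]

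It remains to bound the positive semi-definite matrix $\tau$. For a unit vector $y\in\R^K$ and $g=\sum_ky_kg_k$,
\[y^\top\tau y=a^2\Big(\langle g,\Pi g\rangle+\int_0^1\langle g\mathbf 1_{[0,t]},\Pi g\mathbf 1_{[0,t]}\rangle\,dt\Big).\]
The formula for $\pi_l$ gives three bounds:
\[\langle f,\Pi f\rangle\le|f|_{L^2}^2,\qquad \langle f,\Pi f\rangle\lesssim\sqrt\Lambda\,|f|_{L^1}^2,\qquad \langle f,\Pi f\rangle\le\Lambda\Big|\int_0^\cdot f\Big|_{L^2}^2\ \text{ if }\int f=0.\]
The first shows $\|\tau\|\lesssim a^2/K$. Next, split $g\mathbf 1_{[0,t]}$ into its complete bumps and at most one incomplete bump, of index $k(t)$. The third and second bounds show that these parts contribute $\lesssim\Lambda K^{-3}$ and $\lesssim\sqrt\Lambda\,y_{k(t)}^2K^{-2}$, respectively. Integrating over $t$ gives $\|\tau\|\lesssim a^2\Lambda K^{-3}$. Hence, by \eqref{EqBalance},
\[K\|\tau\|^2\lesssim a^4K^{-1}(1\wedge\Lambda K^{-2})^2\thicksim a^4/\Theta\thicksim c^4/m.\]
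By \eqref{EqHellGap} the total squared Hellinger distance over the $m$ cells is $\lesssim c^4+o(1)$. This completes the proof of Theorem \ref{ThmLB}.\qed

\begin{thebibliography}{99}\small
\bibitem[Bibinger et al.(2014)]{BHMR14} Bibinger, M., Hautsch, N., Malec, P. and Rei\ss, M. (2014). Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency. \emph{Ann. Statist.} 42, 1312--1346.
\bibitem[Cai and Low(2011)]{CL11} Cai, T.~T. and Low, M.~G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.
\bibitem[Dicker(2014)]{Dicker14} Dicker, L.~H. (2014). Variance estimation in high-dimensional linear models. \emph{Biometrika} 101, 269--284.
\bibitem[D\"umbgen and Spokoiny(2001)]{DS01} D\"umbgen, L. and Spokoiny, V. (2001). Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.} 29, 124--152.
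\bibitem[Fischer(1918)]{Fischer18} Fischer, E. (1918). \"Uber die Differentiationsprozesse der Algebra. \emph{J. Reine Angew. Math.} 148, 1--78.
\bibitem[Fissler and Podolskij(2017)]{FP17} Fissler, T. and Podolskij, M. (2017). Testing the maximal rank of the volatility process for continuous diffusions observed with noise. \emph{Bernoulli} 23, 3021--3066.
\bibitem[Jacod and Podolskij(2013)]{JP13} Jacod, J. and Podolskij, M. (2013). A test for the rank of the volatility process: the random perturbation approach. \emph{Ann. Statist.} 41, 2391--2427.
\bibitem[Janson(1997)]{Janson97} Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\bibitem[Lepski et al.(1999)]{LNS99} Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.
\bibitem[Muirhead(1982)]{Muirhead82} Muirhead, R.~J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.
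\bibitem[Rei\ss\ and Winkelmann(2023)]{RW23} Rei\ss, M. and Winkelmann, L. (2023). Inference on the maximal rank of time-varying covariance matrices using high-frequency data. \emph{Ann. Statist.} 51, 791--815.
\bibitem[Rei\ss\ and Winkelmann(2026)]{RW26} Rei\ss, M. and Winkelmann, L. (2026). Rank tests for time-varying covariance matrices observed under noise. arXiv:2601.08353.
\bibitem[Robins et al.(2008)]{Robins08} Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.
\bibitem[Steck(2026)]{Steck26} Steck, J. (2026). Testing the rank of the spot covariance matrix of a multidimensional It\^o semi-martingale. arXiv:2607.15945.
\end{thebibliography}

\end{document}
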